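# Deleting elements from an additive basis: sharp asymptotics in ℕ and in abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X_T(h,k)$ be the largest order of a basis obtained by deleting $k$ elements from a basis of order at most $h$ of $T$. Bienvenu, Girard and Lê proved that $X_T(h,k)=O_k(h^{2k+1})$ for every translatable semigroup $T$, a class containing $\mathbb N$ and all infinite abelian groups. We obtain the optimal exponent and the optimal constant. Unless $T$ is a group of finite exponent, $X_T(h,k)\sim c_kh^{k+1}$, where $c_k$ is the largest determinant of a lattice covering by the standard $(k+1)$-simplex. In finite exponent, $X_T(h,k)\le 3h+O(1)$. We also determine the Erdős–Graham function exactly for all large $h$: $X_{\mathbb N}(h,1)=\lfloor h(h+4)/3\rfloor$.

## 1. Introduction

Following [BGL], an infinite cancellative abelian semigroup $T$ is *translatable* if $T\setminus(x+T)$ is finite for every $x\in T$. Throughout, $T$ is translatable and $G=T-T$ is its Grothendieck group.

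Write $Y\sqsubseteq Z$ if $Y\setminus Z$ is finite. For $B\subset G$, let $nB$ be the $n$-fold sumset. Let $\operatorname{ord}(B)$ be the least $n\ge1$ with $T\sqsubseteq nB$, or $\infty$ if there is none. Then
$$X_T(h,k)=\max\{\operatorname{ord}(A\setminus F):\ F\subset A\subset T,\ T\sqsubseteq hA,\ |F|=k,\ \operatorname{ord}(A\setminus F)<\infty\}.$$

### Previous results

**General $T$.** The best known bound is $X_T(h,k)\le(1+o_k(1))h^{2k+1}/k!^2$ [BGL, Theorem 4], refined there to $(2/3+o(1))h^3$ for $k=1$. Among groups, the exponent $k+1$ was known for $\sigma$-finite groups [BGL, Theorem 5] and, when $k=1$, for groups in which every subgroup $\{mx:x\in G\}$, $m\ge1$, has finite index [LLP]. For groups of exponent $\ell$, [BGL, Theorem 6] gives $\ell^{2k}h+O_{\ell,k}(1)$. It gives $\ell h+O_\ell(1)$ if $k=1$ and $\ell$ is a prime power.

**$T=\mathbb N$.** Nash and Nathanson [NN] proved $X_{\mathbb N}(h,k)\asymp_k h^{k+1}$. Nash [Na] proved the upper bound $h^{k+1}/(k+1)!+O_k(h^k)$. Jia proved the lower bound $\frac43(h/(k+1))^{k+1}-O_k(h^k)$. His survey [J] describes further lower bounds obtained from bases of finite cyclic groups. The upper and lower constants did not match.

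**$T=\mathbb N$, $k=1$.** This is the problem of Erdős and Graham [EG]. Plagne [P] proved
$$\Big\lfloor \frac{h(h+4)}3\Big\rfloor\le X_{\mathbb N}(h,1)\le\frac{h(h+1)}2+\Big\lceil\frac{h-1}3\Big\rceil .$$
The lower bound also holds in every group with quotient $\mathbb Z$ [LLP, Theorem 4]. I recall an online announcement in 2026 of a computer-formalised proof that $X_{\mathbb N}(h,1)\sim h^2/3$ (Erdős Problem 336). I have not been able to consult it, and I claim no priority for that limit.

### New results

Let $\Delta=\{x\in\mathbb R^{k+1}:x_i\ge0,\ \sum x_i\le1\}$, with $s\Delta$ denoting a dilate. Put
$$c_k=\max\{\det\Lambda:\ \Lambda\text{ a lattice},\ \Lambda+\Delta=\mathbb R^{k+1}\}.$$
The maximum exists by Mahler's compactness theorem. Thus $1/((k+1)!\,c_k)$ is the lattice covering density of the simplex. A simplex of dimension at least 2 does not tile by translations, so $c_k$ is strictly smaller than Nash's constant $1/(k+1)!$.

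**Theorem 1.** *Fix $k\ge1$ and let $h\ge2$.*

*(a) For every translatable $T$,*
$$X_T(h,k)\le c_k(h+k+1)^{k+1}+O_k(h).$$

*(b) If $G$ has infinite exponent, then*
$$X_T(h,k)\ge c_kh^{k+1}-O_k(h^k\log^2h).$$
*The factor $\log^2h$ can be dropped if $c_k$ is attained by a rational lattice.*

**Theorem 2.** *There is an absolute $h_0$ such that $X_T(h,1)\le\lfloor h(h+4)/3\rfloor$ for all $h\ge h_0$ and all translatable $T$. Hence*
$$X_{\mathbb N}(h,1)=X_{\mathbb Z}(h,1)=\lfloor h(h+4)/3\rfloor\qquad(h\ge h_0).$$

**Theorem 3.** *(a) For all $T,h,k$ we have $X_T(h,k)\le2h\binom{h+k-1}{k}+3h$.*

*(b) If $G$ has finite exponent $\ell$, then $X_T(h,k)\le3h+O_{\ell,k}(1)$.*

Theorem 1 shows that $\lim_h X_T(h,k)/h^{k+1}$ exists and is the same for all $T$ of infinite exponent. To my knowledge, Theorem 1 for $k\ge2$ and Theorem 2 are new even for $T=\mathbb N$.

We have $c_1=1/3$ by Fáry's theorem [Fa]. A recent computer-assisted preprint of Xue [X] shows that $c_2=21/250$, attained by a rational lattice. So, in infinite exponent,
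$$X_T(h,2)=\tfrac{21}{250}h^3+O(h^2).$$
Nothing else here depends on [X].

Theorem 3(a) gives $X_T(h,k)=O_h(k^{h-1})$. The lower bound $\gg_hk^h$ stated in [BGL, Theorem 7] should therefore read $\gg_hk^{h-1}$: the lifting from a quotient used there can raise the order of the basis by one.

**Method.** We pass to the Bohr compactification at a cost of $3h$ summands. There we show that a basis of very large order is mapped by some character into an arc whose length is almost the reciprocal of the order. That character produces a lattice covering by a simplex.

Several ingredients have precedents. Invariant means were applied to this problem in [BGL]. Lemma 4 is a version of the Bogolyubov–Følner argument [Fø]. Lemma 8 combines rectification, as in [DeF], with reduction modulo the largest element, as in [LS]. The link between bases of finite groups and simplex coverings appears in [DoF], and the L-shaped domains of Section 6 go back to [WC].

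## 2. Passing to a compact group

Let $\mathbb T=\mathbb R/\mathbb Z$ and $e(\theta)=e^{2\pi i\theta}$. Let $\|\theta\|$ be the distance from $\theta$ to $0$ in $\mathbb T$. Characters are homomorphisms to $\mathbb T$, continuous if the group is compact.

By [BGL, §2], $T+g$ differs from $T$ by a finite set for every $g\in G$. Also, $G$ has an invariant mean $\mathfrak m$ with $\mathfrak m(T)=1$, where we write $\mathfrak m(Y)$ for $\mathfrak m(1_Y)$. Finite sets have mean zero. We use two simple facts repeatedly.

**(T1)** If $T\cap Y\sqsubseteq Z$, then $T\cap(Y+g)\sqsubseteq Z+g$. In particular, $\operatorname{ord}$ is translation invariant.

**(T2)** Let $\Phi$ be a homomorphism from $G$ onto a dense subgroup of a compact group, and let $U$ be a nonempty open subset of that group. Then $T\cap\Phi^{-1}(U)$ is infinite.

For (T2), finitely many translates of $\Phi^{-1}(U)$ cover $G$. One of them meets $T$ in an infinite set, and we translate back.

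**Lemma 4.** *Let $D\subset G$ with $\mathfrak m(D)=\delta>0$. There are a homomorphism $\Phi:G\to\mathbb T^R$ with $R\le4\delta^{-3}$ and an open set $U\subset\mathbb T^R$ such that $\emptyset\ne\Phi^{-1}(U)\subset D+D-D$.*

*Proof.* For a finite positive Radon measure $\tau$ on the compact dual $\widehat G$, put $\hat\tau(x)=\int e(\chi(x))\,d\tau(\chi)$. We need Wiener's formula
$$\mathfrak m(\hat\tau)=\tau(\{0\}).$$
To prove it, we may assume by regularity that $\tau$ is supported on a compact set $Z\not\ni0$. Choose a finite set $Y\subset G$ containing $0$ on which no $\chi\in Z$ vanishes identically. Averaging $\hat\tau$ repeatedly over translations by $Y$ preserves its mean and makes it tend uniformly to $0$. This proves the formula.

The function $\varphi(x)=\mathfrak m(D\cap(D+x))$ is positive definite. So is $\varphi-\delta^2$, which is the autocorrelation of $1_D-\delta$. By Bochner's theorem and Wiener's formula, $\varphi=\hat\sigma$ for a positive measure $\sigma$ of mass $\delta$ with $\sigma(\{0\})\ge\delta^2$.

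Let $\sigma_c$ be the non-atomic part of $\sigma$. Then $|\hat\sigma_c|^2$ is the transform of a non-atomic measure, so it has mean zero. Put $a(\chi)=\mathfrak m(1_D\,e(-\chi))$. By Cauchy–Schwarz, $\sigma_c$ contributes nothing to the following mean, and so
$$\psi(x):=\mathfrak m_y\big(1_D(y)\varphi(x-y)\big)=\sum_\chi\sigma(\{\chi\})\,a(\chi)\,e(\chi(x)).$$
If $\psi(x)\ne0$, then $x\in D+D-D$.

Let $\psi_0$ be the part of the sum with $|a(\chi)|\ge\delta^2/2$. Bessel's inequality gives $\sum|a(\chi)|^2\le\delta$, so $\psi_0$ has at most $4\delta^{-3}$ terms. Moreover,
$$|\psi-\psi_0|\le\delta^3/2,\qquad \mathfrak m(\psi_0)=\sigma(\{0\})\delta\ge\delta^3.$$
Hence $\{x:|\psi_0(x)|>\delta^3/2\}$ is a nonempty subset of $D+D-D$ of the required form. ∎

**Proposition 5.** *Suppose that $T\sqsubseteq hB+E$ with $|E|\le M$, and that $T\not\sqsubseteq(n+3h)B$. Then there is a homomorphism $\Phi:G\to\mathbb T^R$, with $R\le4M^6$, such that $\Phi(nB)$ is not dense in $\Phi(G)$.*

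*Proof.* Put $S=hB$, so that $\mathfrak m(S)\ge1/M$. Take a nonprincipal ultrafilter $\mathcal U$ on the infinite set $Z=T\setminus(n+3h)B$, and let
$$S'=\{g\in G:\ \{z\in Z:z-g\in S\}\in\mathcal U\}.$$
For each $g\in G$, all but finitely many $z\in Z$ satisfy $z-g\in S+E$. Hence $g+y\in S'$ for some $y\in E$, and so $G=S'-E$. Therefore, for some $y\in E$, the set $D=S\cap(S'-y)$ has $\mathfrak m(D)\ge M^{-2}$.

The set $S'$ is disjoint from $nB+S+S$, since otherwise some $z\in Z$ would lie in $nB+3S$. So $nB$ is disjoint from
$$S'-S-S\supset y-(D+D-D).$$
Now apply Lemma 4. ∎

## 3. Bases of compact groups

In this section $K$ is a compact abelian group with Haar probability measure $\mu$. For compact $C\subset K$, let $\operatorname{ord}_K(C)$ be the least $n\ge1$ with $nC=K$.

We use Kneser's theorem [K] in the following form. *If $Y,Z\subset K$ are nonempty and compact and $\mu(Y+Z)<\mu(Y)+\mu(Z)$, then the stabiliser $H$ of $Y+Z$ is open and*
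$$\mu(Y+Z)=\mu(Y+H)+\mu(Z+H)-\mu(H).$$

**Lemma 6.** *If a compact set $S\ni0$ generates $K$ and $\mu(S)\ge\eta>0$, then $\operatorname{ord}_K(S)\le2/\eta$.*

*Proof.* Suppose $(j+1)S\ne K$. Then the stabiliser $H$ of $(j+1)S$ is proper, so $S$ meets at least two cosets of $H$. Thus $\mu(S+H)-\mu(H)\ge\eta/2$, and Kneser's theorem gives $\mu((j+1)S)\ge\mu(jS)+\eta/2$. If $r=\lfloor2/\eta\rfloor$ and $rS\ne K$, we get $\mu(rS)\ge(r+1)\eta/2>1$, which is impossible. ∎

The next lemma finds a character that confines a basis of large order to a short arc.

**Lemma 7.** *Let $C\ni0$ be compact with $\mu(hC)\ge1/M$, and let $0<\varepsilon<1$. Suppose that for every nontrivial character $\chi$ there is $c\in C$ with $\|\chi(c)\|>\varepsilon$. Then*
$$\operatorname{ord}_K(C)\le(h+\varepsilon^{-1}\log_2M)(\log_2M+3).$$

*Proof.* Since $1+\varepsilon\ge2^\varepsilon$ and $\mu\le1$, some integer $j\in[h,\,h+\varepsilon^{-1}\log_2M]$ satisfies $\mu((j+1)C)\le(1+\varepsilon)\mu(jC)$. Put $D=jC$ and $g=1_D/\mu(D)$.

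For $c\in C$, both $D$ and $D+c$ lie in $(j+1)C$. Hence $\|g-g(\cdot-c)\|_1\le2\varepsilon$, and so
$$|\hat g(\chi)|\,|1-e(\chi(c))|\le2\varepsilon .$$
As $|1-e(\theta)|\ge4\|\theta\|$, we get $|\hat g(\chi)|\le1/2$ for all $\chi\ne0$.

By Parseval, $\sum|\hat g(\chi)|^2\le M$. So $\sum_{\chi\ne0}|\hat g(\chi)|^s<1$ for $s=\lfloor\log_2M\rfloor+3$. By Fourier inversion, the $s$-fold convolution of $g$ is positive everywhere. Thus $sD=K$. ∎

We now turn a rough arc into a sharp one.

**Lemma 8.** *Let $C$ be compact with $\operatorname{ord}_K(C)<\infty$ and $\mu(hC)\ge1/M$. Suppose that some nontrivial character maps $C$ into an arc of length $w_0<1/2$. Then there are a character $\chi$, a point $\beta\in\mathbb T$ and a number $0<w\le w_0$ such that*
$$\{\beta,\beta+w\}\subset\chi(C)\subset\beta+[0,w]\tag{1}$$
*and*
$$\operatorname{ord}_K(C)\le\frac1w+4h(h+1)Mw+1 .$$

*Proof.* Start with the given character $\chi$. After shrinking the arc and translating $C$, we may assume that $0\in C$ and that (1) holds with $\beta=0$. Here $w>0$ because $C$ generates $K$. Put
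$$\tilde K=\{(x,t)\in K\times\mathbb R:\chi(x)=t\bmod1\},\qquad \tilde C=\tilde K\cap(C\times[0,w]).$$
The projection $p:\tilde K\to K$ is a covering homomorphism with kernel $\{0\}\times\mathbb Z$. Give $\tilde K$ the Haar measure $\tilde\mu$ that agrees locally with $\mu$. The compact set $\tilde C$ contains $0$ and an element $v=(c,w)$. Also $\tilde\mu(h\tilde C)\ge\mu(hC)\ge1/M$.

*Step 1: we may assume that $\tilde C$ generates $\tilde K$.* The subgroup $L$ generated by $\tilde C$ contains a compact set of positive measure, so it is open. We have $p(L)=K$ and $L\cap\ker p=\{0\}\times q\mathbb Z$ for some integer $q\ge0$.

If $q=0$, then $p$ is injective on $L$. This forces $L=n\tilde C$ for $n=\operatorname{ord}_K(C)$, which is impossible because $L\supset\mathbb Zv$ is not compact. So $q\ge1$.

The formula $\chi'(x)=t/q\bmod1$, for $(x,t)\in L$, now defines a continuous character of $K$. It satisfies (1) with $w/q$ in place of $w$. The map $(x,t)\mapsto(x,t/q)$ identifies $L$ and $\tilde C$ with the group $\tilde K$ and the set $\tilde C$ built from $\chi'$. Replace $(\chi,w)$ by $(\chi',w/q)$.

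*Step 2: reduce modulo $v$.* The group $Q=\tilde K/\mathbb Zv$ is compact, with fundamental domain $\{(x,t)\in\tilde K:0\le t<w\}$. This domain has measure $\mu(\chi^{-1}[0,w))=w$. The last equality also holds when $\chi(K)$ is finite, because $w\in\chi(K)$.

Each coset of $\mathbb Zv$ meets $h\tilde C$ in at most $h+1$ points. So the image of $h\tilde C$ in $Q$ has normalised measure at least $1/((h+1)Mw)$. This image contains $0$ and generates $Q$. By Lemma 6, there is an integer $r\le2h(h+1)Mw$ with
$$r\tilde C+\mathbb Zv=\tilde K.$$

*Step 3: count summands.* Every $x\in K$ has a lift $(x,t)$ with $rw\le t<rw+1$. Write $(x,t)=y+iv$ with $y\in r\tilde C$ and $i\in\mathbb Z$. The real coordinate of $y$ lies in $[0,rw]$, so $0\le i<r+1/w$. Since $0\in C$, we get $x\in(2r+\lceil1/w\rceil)C$. ∎

## 4. The upper bounds

Let $A=B\cup F$ with $F=\{f_1,\dots,f_k\}$, $T\sqsubseteq hA$ and $\operatorname{ord}(B)<\infty$. For $u\in\mathbb Z_{\ge0}^k$ write $|u|=\sum u_i$ and $u\cdot f=\sum u_if_i$. Since $hF$ is finite,
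$$T\sqsubseteq\bigcup_{|u|\le h-1}\big(u\cdot f+(h-|u|)B\big).\tag{2}$$

Let $K\supset G$ be the Bohr compactification of $G$, and let $C$ be the closure of $B$ in $K$. By (T2), every cofinite subset of $T$ is dense in $K$. Hence $\operatorname{ord}_K(C)<\infty$ and
$$K=\bigcup_{|u|\le h-1}\big(u\cdot f+(h-|u|)C\big).\tag{3}$$

Translate $A$ for the moment so that $0\in B$, and put $E=\{u\cdot f:|u|\le h-1\}$. Then $T\sqsubseteq hB+E$ and $K=hC+E$, with $|E|\le\binom{h+k-1}k\le h^k$. Every homomorphism $\Phi:G\to\mathbb T^R$ extends continuously to $K$. So $nC=K$ implies that $\Phi(nB)$ is dense in $\Phi(G)$. Using Proposition 5, we obtain
$$\operatorname{ord}(B)\le\operatorname{ord}_K(C)+3h,\qquad \mu(hC)\ge\binom{h+k-1}k^{-1}\ge h^{-k}.\tag{4}$$
Both inequalities are translation invariant.

**Proof of Theorem 3.** Assume $0\in B$. Part (a) follows from (4) and Lemma 6 applied to $hC$.

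For (b), we have $|E|\le\ell^k$. The image of any homomorphism $\Phi:G\to\mathbb T^R$ with $R\le4\ell^{6k}$ has at most $n:=\ell^{4\ell^{6k}}$ elements. The set $\Phi(B)$ contains $0$ and generates this image, so $\Phi(nB)=\Phi(G)$. Proposition 5 gives $\operatorname{ord}(B)\le n+3h$. ∎

**Proposition 9.** *If $h$ is large in terms of $k$ and $\operatorname{ord}(B)\ge c_kh^{k+1}$, then there are $\chi$, $\beta$ and $0<w<1/2$ satisfying (1) with*
$$\operatorname{ord}(B)\le1/w+O_k(h).$$

*Proof.* We may assume $0\in B$. Take $M=h^k$ and $\varepsilon=h^{-3/2}$. The bound in Lemma 7 is $O_k(h^{3/2}\log^2h)$, which by (4) is smaller than $\operatorname{ord}_K(C)$. So some nontrivial character maps $C$ into $[-\varepsilon,\varepsilon]$.

Lemma 8 and (4) now give (1) with $w\le2h^{-3/2}$ and
$$\operatorname{ord}(B)\le1/w+8h^{k+2}w+3h+1.$$
The second term is at most $16h^{k+1/2}$, so $1/w\ge c_kh^{k+1}/2$ for large $h$. Substituting this back shows that the second term is $O_k(h)$. ∎

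Given $\chi,\beta,w$ as in (1), put $\Gamma=\chi(K)$ and $\alpha_i=\chi(f_i)-\beta$, and define
$$\pi:\mathbb Z^k\times\mathbb R\to\mathbb T,\qquad\pi(u,t)=h\beta+u\cdot\alpha+tw.$$
The fibres of $\pi$ are the cosets of
$$\Lambda=\{(u,t)\in\mathbb Z^k\times\mathbb R:\ u\cdot\alpha+tw=0\text{ in }\mathbb T\}.$$
This lattice projects onto $\mathbb Z^k$ and has determinant $1/w$.

Put $\gamma=0$ if $\Gamma=\mathbb T$. Otherwise $\Gamma$ has finite order $N$ and $Nw$ is a positive integer, and we put $\gamma=1/(Nw)$. In both cases $0\le\gamma\le1$ and $\Gamma+[0,\gamma w]=\mathbb T$.

**Lemma 10.** *We have $\Lambda+(h+k+\gamma)\Delta=\mathbb R^{k+1}$. Hence $1/w\le c_k(h+k+\gamma)^{k+1}$.*

*Proof.* Apply $\chi$ to (3) and add $[0,\gamma w]$. This shows that $\pi$ maps the set
$$\{(u,t)\in\mathbb Z_{\ge0}^k\times\mathbb R_{\ge0}:\ |u|+t\le h+\gamma\}$$
onto $\mathbb T$. So the $\Lambda$-translates of this set cover $\mathbb Z^k\times\mathbb R$. Now add $[0,1]^k\times\{0\}$. ∎

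**Proof of Theorem 1(a).** For bounded $h$, use Theorem 3(a). For large $h$, either $\operatorname{ord}(B)<c_kh^{k+1}$, or Proposition 9 and Lemma 10 give the bound. ∎

## 5. The lower bound

Let $G$ have infinite exponent. Then some character $\chi$ of $G$ has dense image. Indeed, otherwise every character has finite order. By Baire's theorem, some subgroup $\{\chi:n\chi=0\}$ of $\widehat G$ is then open, hence of finite index. So $\widehat G$, and therefore $G$, would have finite exponent. Fix such a $\chi$.

**Lemma 11.** *Let $0<w<1$, let $F$ be finite, and let $B=(T\cap\chi^{-1}((0,w)))\setminus F$. Then $T\cap\chi^{-1}(J)\sqsubseteq jB$ for every $j\ge1$ and every compact $J\subset(0,jw)$, read modulo 1. Moreover, $1/w\le\operatorname{ord}(B)<\infty$.*

*Proof.* Given $s\in J$, use (T2) to choose $b\in B$ with $\chi(b)$ so close to $s/j$ that $s-(j-1)\chi(b)\in(0,w)$. For a small neighbourhood $U$ of $s$, all but finitely many $x\in T\cap\chi^{-1}(U)$ satisfy $x-(j-1)b\in B$. Compactness gives the first claim.

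Taking $j>1/w$ shows that $\operatorname{ord}(B)<\infty$. If $nw<1$, then $\chi(nB)$ misses an open arc, so $T\not\sqsubseteq nB$ by (T2). ∎

We use Iwaniec's bound for Jacobsthal's function [I]: *there is an absolute constant $\kappa$ such that, for every nonzero integer $D$, every interval of length $\kappa\log^2(2|D|)$ contains an integer coprime to $D$.*

**Lemma 12.** *For large $h$ there is a lattice $\Lambda\subset\mathbb Z^{k+1}$ whose projection to the first $k$ coordinates is $\mathbb Z^k$, and which satisfies*
$$\Lambda+(h-1)\Delta=\mathbb R^{k+1},\qquad\det\Lambda\ge c_kh^{k+1}-O_k(\rho h^k).$$
*Here $\rho=\log^2h$ in general, and $\rho=1$ if $c_k$ is attained by a rational lattice.*

*Proof.* Let the columns of a matrix $V$ generate a lattice attaining $c_k$, and let $h/2\le s\le h$. We first construct an integer matrix $W=sV+O_k(\rho)$ whose first $k$ rows define a surjection $\mathbb Z^{k+1}\to\mathbb Z^k$.

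In the rational case, take $V$ lower triangular, using the Hermite normal form. Take $s$ divisible by a common denominator of its entries. Obtain $W$ from $sV$ by placing $1$ in each position $(i,i+1)$. The block formed by the first $k$ rows and the last $k$ columns is then unitriangular, which gives surjectivity.

In general, first round the entries of $sV$ to integers. For $i=1,\dots,k$ in turn, we adjust row $i$ so that the upper left $i\times(i+1)$ block has rank $i$ modulo every prime.

By the previous step, the upper left $i\times i$ determinant $D$ is a nonzero linear form in row $i$; this is trivial for $i=1$. Changing one entry by at most $1$ makes $D\ne0$, and $D=O_k(h^i)$. Primes not dividing $D$ impose no condition.

If $p\mid D$, the first $i$ columns of the block span a hyperplane of $\mathbb F_p^i$ that projects bijectively onto the first $i-1$ coordinates. So exactly one residue of $W_{i,i+1}$ modulo $p$ is forbidden. By the Chinese remainder theorem, it suffices to have $\gcd(W_{i,i+1}-a,D)=1$ for a certain integer $a$. Iwaniec's bound achieves this with a change of $O_k(\log^2h)$. After step $k$, the first $k$ rows have full rank modulo every prime, so they define a surjection.

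Put $\Lambda=W\mathbb Z^{k+1}$ and $U=W(sV)^{-1}=I+O_k(\rho/h)$. Then $\Lambda+U(s\Delta)=\mathbb R^{k+1}$, and $U(s\Delta)$ lies in a translate of $(s+O_k(\rho))\Delta$. Also $\det\Lambda=c_ks^{k+1}(1+O_k(\rho/h))$. A suitable choice $s=h-O_k(\rho)$ finishes the proof. ∎

**Proof of Theorem 1(b).** We may assume that $h$ is large. Take $\Lambda$ from Lemma 12 and put $w=1/\det\Lambda$. Then $\Lambda$ has a basis consisting of $(0,1/w)$ and vectors $(e_i,-\alpha_i/w)$, where $e_1,\dots,e_k$ is the standard basis of $\mathbb Z^k$ and $\alpha_i\in\mathbb R$.

The surjection $(u,t)\mapsto u\cdot\alpha+tw$ from $\mathbb Z^k\times\mathbb R$ to $\mathbb T$ vanishes on $\Lambda$. So the covering property shows that the arcs
$$u\cdot\alpha+[0,(h-1-|u|)w],\qquad u\in\mathbb Z_{\ge0}^k,\ |u|\le h-1,$$
cover $\mathbb T$. So do their translates by $w/2$.

By (T2), choose distinct $f_1,\dots,f_k\in T$ with $\|\chi(f_i)-\alpha_i\|<w/(4h)$. Then the arcs
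$$\chi(u\cdot f)+\big[\tfrac14w,\ (h-|u|-\tfrac14)w\big],\qquad|u|\le h-1,$$
also cover $\mathbb T$. Let $F=\{f_1,\dots,f_k\}$, and let $B$ be as in Lemma 11. That lemma and (T1) give (2), so $T\sqsubseteq h(B\cup F)$. Hence
$$X_T(h,k)\ge\operatorname{ord}(B)\ge1/w=\det\Lambda .\qquad∎$$

## 6. Deleting one element

Now $k=1$ and $\Delta$ is a triangle. Let $\Lambda_0=\mathbb Z^2+\mathbb Z(\frac13,\frac13)$. It has the basis $v_1=(\frac13,\frac13)$, $v_2=(\frac13,-\frac23)$. We need Fáry's theorem together with stability.

**Lemma 13.** *We have $c_1=1/3$, attained only by $\Lambda_0$. If $\Lambda_n+\Delta=\mathbb R^2$ and $\det\Lambda_n\to1/3$, then the lattices $\Lambda_n$ have bases converging to $(v_1,v_2)$.*

*Proof.* The three squares of side $\frac13$ with lower left corners $(0,0)$, $(\frac13,0)$, $(0,\frac13)$ lie in $\Delta$, and their union tiles under $\Lambda_0$. So $\Lambda_0+\Delta=\mathbb R^2$.

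Suppose $\Lambda+\Delta=\mathbb R^2$. Order $\mathbb R^2$ by $x+y$, breaking ties by $x$, and write $\succ$ for this order. From each coset of $\Lambda$ choose its least element in $Q=[0,\infty)^2$. This gives a fundamental domain $\Omega\subset\Delta$, and
$$\Omega=Q\setminus\bigcup_{v\in\Lambda,\ v\succ0}(v^++Q),$$
where $v^+$ is the coordinatewise positive part of $v$.

Each bounded set contains only finitely many of these $v^+$, so only the coordinatewise minimal ones matter. Since $\Omega$ is bounded, these include points $(l,0)$ and $(0,m)$. Any other minimal point has positive coordinates and so belongs to $\Lambda$. There is at most one such point. Indeed, if $v,v'$ are such points, then $v-(\epsilon,0)$ and $v'-(\epsilon,0)$ are congruent points of $\Omega$ for small $\epsilon>0$, so $v=v'$.

If there is no such point, then $\Omega$ is a rectangle and $\det\Lambda\le1/4$. Otherwise call the point $(a,b)\in\Lambda$. Then
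$$\Omega=\big([0,l)\times[0,b)\big)\cup\big([0,a)\times[0,m)\big),\qquad l+b\le1,\quad a+m\le1.$$
Writing $(a,b)=v_1+(a',b')$, we get
$$\det\Lambda=lb+am-ab\le a+b-a^2-ab-b^2=\tfrac13-(a'^2+a'b'+b'^2).$$

So $\det\Lambda\le1/3$. If $\det\Lambda=1/3-\eta$ with $\eta$ small, then $\Lambda$ contains a vector $v_1+O(\sqrt\eta)$.

The involution $(x,y)\mapsto(x,-x-y)$ maps $\Delta$ to a translate of itself and exchanges $v_1$ and $v_2$. Applying the same argument to the image of $\Lambda$, we find that $\Lambda$ also contains a vector $v_2+O(\sqrt\eta)$. These two vectors span a sublattice of determinant $1/3+O(\sqrt\eta)$. For small $\eta$ they therefore form a basis of $\Lambda$. The case $\eta=0$ gives uniqueness. ∎

**Proof of Theorem 2.** The lower bounds for $\mathbb N$ and $\mathbb Z$ are those of [P] and [LLP] quoted in Section 1.

Suppose the upper bound fails along a sequence $h\to\infty$, with $T$ allowed to vary. Then there are sets $A=B\cup\{f\}$ as in Section 4 with
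$$\operatorname{ord}(B)>h(h+4)/3.\tag{5}$$
Take $\chi,\beta,w$ from Proposition 9, and let $\Gamma,\alpha,\pi,\Lambda,\gamma$ be as in Lemma 10. From now on we regard $\chi$ as a map on $G$.

We have $\Lambda+(h+2)\Delta=\mathbb R^2$ and $\det\Lambda=1/w=h^2/3+O(h)$. By Lemma 13, $\Lambda/h$ has a basis converging to $(v_1,v_2)$. In particular:

**(S)** Every nonzero vector of $\Lambda$ of length $O(h)$ equals $hv+o(h)$ for some nonzero $v\in\Lambda_0$.

Put
$$P=\{(u,t)\in\mathbb Z\times\mathbb R:\ 0\le u\le h-1,\ 0\le t\le h-u\}\subset h\Delta.$$
By (2), all but finitely many $x\in T$ lie in $uf+(h-u)B$ for some $0\le u\le h-1$. In that case $\chi(x)=\pi(u,t)$ for some $t$ with $(u,t)\in P$. So wherever $\pi$ has only one preimage in $P$, a single value of $u$ must account for almost all the corresponding elements of $T$. We use this twice.

*Step 1: $\operatorname{ord}(B)\le1/w+h/5+3$.*

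Consider the points $p_1=\frac1{30}(9,3)$ and $p_2=\frac1{30}(9,18)$ of $\Delta$. The other points of $p_1+\Lambda_0$ in the unit square are $\frac1{30}(19,13)$ and $\frac1{30}(29,23)$. Those of $p_2+\Lambda_0$ are $\frac1{30}(19,28)$ and $\frac1{30}(29,8)$. None of these four lies in $\Delta$. By (S), for large $h$, a point within $O(1)$ of $hp_1$ or $hp_2$ is congruent modulo $\Lambda$ to no other point of $h\Delta$.

Put
$$u=\lfloor3h/10\rfloor,\quad j=h-u,\quad y=h/10,\quad J_1=[y,y+1],\quad J_2=[j-y-1,j-y].$$
The segment $\{u\}\times J_i$ is within $O(1)$ of $hp_i$. Hence $T\cap\chi^{-1}(\pi(\{u\}\times J_i))\sqsubseteq uf+jB$. By (T1),
$$T\cap\chi^{-1}(j\beta+wJ_i)\sqsubseteq jB\qquad(i=1,2).\tag{6}$$

Let $n=\lceil1/w+2y+2\rceil$, so that $n\ge2h$. By (1), there are $b_0,b_1\in B$ with $\chi(b_i)=\beta+\tau_iw$, where $0\le\tau_0\le1/n$ and $1-1/n\le\tau_1\le1$. Translate (6) by the elements
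$$rb_1+(n-j-r)b_0\in(n-j)B,\qquad0\le r\le n-j.$$
The shifts $r\tau_1+(n-j-r)\tau_0$ run from at most $1$ to at least $n-j-1$, in steps of at most $1$. So the shifted copies of $J_1$ cover $[y+1,\,n-j+y]$, and those of $J_2$ cover $[j-y,\,n-y-1]$.

These two intervals overlap because $n\ge2h$. Their union contains $[y+1,\,n-y-1]$, which has length at least $1/w$. The corresponding arcs therefore cover $\mathbb T$, and $T\sqsubseteq nB$.

*Step 2: $\chi(B)$ consists of two points.*

By (5) and Step 1, for large $h$,
$$1/w>\tfrac13h^2+\tfrac{17}{15}h-3>\tfrac13\big(h+\tfrac32\big)^2.\tag{7}$$
Lemma 10 gives $1/w\le(h+1+\gamma)^2/3$. So $\gamma>1/2$, which forces $\gamma=1$. Thus $\Gamma$ has order $N=1/w$ and is generated by $w$. Since $\alpha\in\Gamma$, we have $\Lambda\subset\mathbb Z^2$. By (1), $B=B_0\cup B_1$, where the sets $B_i=B\cap\chi^{-1}(\beta+iw)$ are both nonempty.

*Step 3: $\operatorname{ord}(B)\le N-1$.*

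Let $P'=\{(u,t)\in P\cap\mathbb Z^2:t\ge1\}$. Suppose $\pi(P')=\Gamma$. Then $P'+\Lambda=\mathbb Z^2$. Since $P'+[0,1]^2\subset(0,1)+(h+1)\Delta$, this gives $N\le(h+1)^2/3$, contrary to (7). So there is some $z\in\Gamma\setminus\pi(P')$.

By (3), $z$ has a preimage in $P$. Every such preimage is an integer point, so it has the form $(u,0)$. We claim that there is only one.

Suppose $(u,0)$ and $(u',0)$ are preimages with $u<u'$. The only nonzero vector of $\Lambda_0$ in $[0,1]\times\{0\}$ is $(1,0)$. So (S) gives $u'-u=h-o(h)$, and hence $u=o(h)$. Adding to $(u,0)$ a vector of $\Lambda$ equal to $hv_1+o(h)$ then produces a preimage of $z$ in $P'$. This contradiction proves the claim.

An element of $uf+(h-u-t)B_0+tB_1$ has character value $\pi(u,t)$. The claim therefore gives $T\cap\chi^{-1}(z)\sqsubseteq uf+(h-u)B_0$ for a single $u$. Subtract $uf$ and add copies of an element of $B_0$. By (T1),
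$$T\cap\chi^{-1}(m\beta)\sqsubseteq mB_0\qquad\text{for all }m\ge h.$$

The character $-\chi$ satisfies the conclusion of Proposition 9 with the same $w$, and it exchanges the roles of $B_0$ and $B_1$. So the same argument gives
$$T\cap\chi^{-1}(m\beta+mw)\sqsubseteq mB_1\qquad\text{for all }m\ge h.$$

For $0\le i\le N-1$, at least one of $i$ and $N-1-i$ is at least $h$. By (T1),
$$T\cap\chi^{-1}\big((N-1)\beta+iw\big)\sqsubseteq(N-1-i)B_0+iB_1 .$$
These $N$ character values exhaust $\Gamma$. Hence $T\sqsubseteq(N-1)B$.

*Step 4: conclusion.*

By Lemmas 10 and 13, $3N\le(h+2)^2$, with equality only if $\Lambda=(h+2)\Lambda_0$. Equality is impossible, because the first coordinates of $\Lambda$ form $\mathbb Z$, while those of $(h+2)\Lambda_0$ form $\frac{h+2}3\mathbb Z$. So $3N\le(h+2)^2-1$, and
$$\operatorname{ord}(B)\le N-1\le h(h+4)/3 .$$
This contradicts (5). ∎
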